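\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\L{\Lambda}
\def\eps{\varepsilon}
\def\alh{\hat\alpha}
\def\yh{\hat y}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Screw dislocations without linear elasticity]{Existence of a Globally Stable Screw Dislocation without Linear Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anti-plane lattice model of Hudson and Ortner has a globally stable screw dislocation with unit Burgers vector for every continuous even potential whose wells, located at the integers, are locally convex and have no cusp. This removes the quadratic lower bound, the non-degeneracy and the smoothness required in their theorem. In particular, the far field need not obey linear elasticity, and Frank's rule may fail. Counterexamples show that cusps cannot be allowed in general, and that without convexity of the wells the energy may have no minimiser with unit Burgers vector.
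\end{abstract}

\maketitle

\section{Introduction}

A crystal deforms plastically through the motion of dislocations, line defects around which the lattice fails to close up by a lattice vector \cite{HirthLothe}. The classical picture of such a defect is a small atomistic core surrounded by a linearly elastic field. The energy of this field is quadratic in the Burgers vector, which explains why elementary dislocations persist while multiple ones split (Frank's rule). In this paper we ask how much of this picture is needed for a dislocation to exist as a ground state of an infinite lattice.

Hudson and Ortner \cite{HO14} studied anti-plane displacements of the triangular lattice, with a periodic nearest-neighbour potential $\psi$ vanishing exactly on $\Z$. They proved that a globally stable equilibrium with net Burgers vector $1$ exists if $\psi$ is continuous, even, of class $C^4$ away from the half-integers, and satisfies
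\[
(\psi4)\quad \psi''(0)>0,\qquad\qquad
(\psi5)\quad \psi(r)\ge\tfrac12\psi''(0)r^2\ \text{ for }|r|\le\tfrac12 .
\]
Condition $(\psi5)$ excludes even $\psi(r)=\sin^2(\pi r)$. They asked how far it can be weakened, and expected that it could not be dropped.

Later work on the infinite lattice has largely taken the existence of a stable core as a hypothesis, in order to construct configurations of several dislocations \cite{HO15} or to analyse the far field \cite{EOS16,BHO22}. In bounded domains, Alicandro, De Luca, Garroni and Ponsiglione \cite{ADGP14} and De Luca \cite{DL16} obtained $\Gamma$-expansions and metastable states. All of these results concern wells that are quadratic to leading order. Closest to our methods is the work of Garroni, Petrache and Spadaro \cite{GPS24}. For potentials non-decreasing on $[0,\frac12]$, they used the max-flow min-cut theorem to show that suitable boundary value problems have minimisers with exactly one core. A continuum analogue of our degenerate case is the existence of degree-one minimisers for the $p$-Ginzburg--Landau energy with $p>2$, due to Almog, Berlyand, Golovaty and Shafrir \cite{ABGS09}.

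We show that $(\psi5)$, $(\psi4)$ and smoothness can all be discarded. It is enough that $\psi$ be continuous, even, positive off $\Z$, and convex near $0$ with $\psi'(0)=0$. No growth or doubling condition is imposed on the well, and no monotonicity away from it. There is then no explicit far field to expand around, and dislocations with large Burgers vectors may be globally stable too.

\subsection{Outline}
In \S\ref{sec:prelim} we describe strains as flows on the dual lattice. The main result, Theorem~\ref{th:main}, is stated in \S\ref{sec:main}, along with results on other Burgers vectors and on the need for the hypotheses. After some basic estimates in \S\ref{sec:energy}, we prove it in \S\ref{sec:proof}. The complementary results are proved in Appendix~\ref{app}.

\section{Geometric and Topological Preliminaries}\label{sec:prelim}

\subsection{The lattice complex}
Let $\L=\Z a_1+\Z a_2$, with $a_1=(1,0)$ and $a_2=(\frac12,\frac{\sqrt3}2)$. A \emph{bond} is an ordered pair of nearest neighbours, and $-b$ is the reverse of $b$. A \emph{cell} is a positively oriented unit triangle; $C_0$ is the cell with vertices $0,a_1,a_2$. We write $|\xi|$ for the graph distance from $\xi\in\L$ to $0$, and $|b|$ for the smaller of its values at the ends of $b$.

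Each bond $b$ has a cell $b_\ell$ on its left and a cell $b_r$ on its right. For a set $S$ of cells, put $\partial S=\{b: b_\ell\in S,\ b_r\notin S\}$. The hexagon $X_R$ consists of the cells whose vertices all satisfy $|\xi|\le R$, so that $\#\partial X_R=6R$.

A \emph{1-form} is a real function on bonds with $\alpha_{-b}=-\alpha_b$. We regard $\alpha_b$ as a flow from $b_\ell$ to $b_r$. For a function $u$ on sites and a function $v$ on cells, set
\[
Du_{(\xi,\xi')}=u(\xi')-u(\xi),\qquad D^*v_b=v(b_\ell)-v(b_r),\qquad
\curl\alpha(C)=\sum_{b\in\partial C}\alpha_b .
\]
Unrestricted sums over bonds count each pair $\pm b$ once. If $v$ or $\alpha$ has finite support, then $\sum_b D^*v_b\,\alpha_b=\sum_C v(C)\curl\alpha(C)$.

\subsection{Strains and the Burgers vector}
A \emph{strain} is a 1-form with $|\alpha_b|\le\frac12$ and integer-valued curl. Strains are the bond length 1-forms of \cite{HO14}: they are obtained by reducing $Dy$ modulo $1$, where $y:\L\to\R$ is a displacement. A \emph{core} is a cell with $\curl\alpha(C)\neq0$. We call $\alpha$ \emph{localised} if $\alpha_b\to0$ as $|b|\to\infty$. It then has finitely many cores, and its \emph{net Burgers vector} is
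\[
B[y]=B[\alpha]=\sum_C\curl\alpha(C).
\]
As in \cite{HO14}, a statement about $B$ always includes the assertion that the strain is localised.

Let $\alh^C$ be the strain of $\frac1{2\pi}\arg(\xi-x^C)$, where $x^C$ is the barycentre of $C$. Then $\curl\alh^C=1_C$ and $|\alh^C_b|\lesssim(1+\dist(b,C))^{-1}$. For $C=C_0$ we denote this displacement by $\yh$ and its strain by $\alh$.

We also use the torus $\L/n\L$, $n\ge3$, which has $N=2n^2$ cells. A \emph{torus strain} is a 1-form on it such that $|\alpha_b|\le\frac12$ and the \emph{charge} $q=\curl\alpha+1/N$ is integer-valued. Its cores are the cells with $q\ne0$, and its total charge is $1$. Translations and the map $\xi\mapsto-\xi$ together act transitively on the cells.

\subsection{Flows}
We use the max-flow min-cut theorem in the form due to Gale \cite{Gale57}. Consider a finite undirected graph with edge capacities $c\ge0$, and a function $f$ on the vertices with zero sum. There is a flow bounded by $c$ with net outflow $f$ if and only if, for every vertex set $S$, the sum of $f$ over $S$ is at most the total capacity of the edges leaving $S$.

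\section{Main Result}\label{sec:main}

\subsection{Energy and stability}
Our assumptions on the potential are:
\begin{itemize}
\item[(A1)] $\psi$ is continuous, even and $1$-periodic, $\psi(0)=0$, and $\psi>0$ on $\R\setminus\Z$;
\item[(A2)] $\psi$ is convex on some neighbourhood of $0$, and $\psi'(0)=0$.
\end{itemize}
We assume (A1) throughout. Condition (A2) holds, for example, if $\psi$ is $C^2$ near $0$ with $\psi''(0)>0$, or if $\psi$ is real-analytic near $0$. It also holds for $|\sin\pi r|^p$ with any $p>1$, and for $\exp(-1/\sin^2\pi r)$. We write
\[
E(\alpha)=\sum_b\psi(\alpha_b)\in[0,\infty],\qquad I(\psi)=\int_0^{1/2}\frac{\psi(r)}{r^3}\,dr .
\]

\begin{definition}[Stable equilibrium, \cite{HO14}]
A displacement $y$ is a \emph{globally stable equilibrium} if $\sum_b[\psi(Dy_b+Du_b)-\psi(Dy_b)]\ge0$ for every finitely supported $u$. We then call its strain a \emph{ground state}.
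\end{definition}

Every finitely supported 1-form with integer curl agrees modulo $1$ with such a $Du$. Hence $\alpha$ is a ground state if and only if
\begin{equation}\label{eq:gs}
\sum_b\big[\psi(\alpha_b+\zeta_b)-\psi(\alpha_b)\big]\ge0
\quad\text{for all finitely supported $\zeta$ with integer curl.}
\end{equation}

\subsection{Statement of the main result}

\begin{theorem}[Existence of a unit dislocation]\label{th:main}
Under {\rm(A1)} and {\rm(A2)} there exists a globally stable equilibrium $y$ with $B[y]=1$. Moreover:
\begin{enumerate}
\item If $I(\psi)<\infty$, then $y$ can be chosen to have finite energy and to minimise $E$ among all strains with $B=1$. If $I(\psi)=\infty$, every strain with $B\ne0$ has infinite energy.
\item If $\psi$ is non-decreasing on $[0,\frac12]$, there is a globally stable equilibrium with $B=1$ and exactly one core.
\end{enumerate}
\end{theorem}

\begin{proof}[Outline of the proof]\hfill
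\begin{enumerate}
\item We minimise over torus strains. Removing dipoles and averaging over translations gives a competitor, which shows that the number of cores stays bounded as the torus grows.
\item The cores separate into finitely many clusters, each converging to a ground state. All but one of these have finite energy. If $I(\psi)=\infty$ they are therefore neutral, and the remaining one has $B=1$.
\item If $I(\psi)<\infty$, we must exclude splittings such as $1=3-2$. We show that the stress function of a minimiser has one sign near infinity. This lets us join two minimisers of opposite sign without raising the energy.\qedhere
\end{enumerate}
\end{proof}

\subsection{Non-degenerate wells}
Let $\dot W^{1,2}$ be the space of $u$ with $Du\in\ell^2$, modulo constants. For the potentials of \cite{HO14}, the functional $\mathcal E(u)=\sum_b[\psi(\alh_b+Du_b)-\psi(\alh_b)]$ extends continuously to $\dot W^{1,2}$ from the dense subspace of finitely supported functions; this does not use $(\psi5)$ \cite[\S4]{HO14}. The refined form of their result, \cite[Theorem 4.5]{HO14}, also holds without $(\psi5)$.

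\begin{corollary}\label{cor:nondeg}
Suppose that {\rm(A1)} holds, $\psi\in C^4(\R\setminus(\Z+\frac12))$ and $\psi''(0)>0$. Then $\mathcal E$ has a global minimiser in $\dot W^{1,2}$. Up to integer shifts of the sites, every globally stable equilibrium with $B=1$ has the form $\yh+u$ for such a minimiser $u$.
\end{corollary}

\subsection{Other Burgers vectors}
Under a mild superlinearity condition, $I(\psi)$ decides whether the shape of the well forbids multiple dislocations. Part (1) below is a lattice counterpart of Shafrir's theorem for Ginzburg--Landau vortices \cite{Shafrir94}; see also \cite[\S3.3]{HO15}.

\begin{theorem}\label{th:frank}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item If $I(\psi)=\infty$ and $\liminf_{r\to0}\psi(2r)/\psi(r)>2$, then the net Burgers vectors of globally stable equilibria are exactly $0$ and $\pm1$.
\item If $I(\psi)<\infty$, then for each integer $d\ge2$ there is a potential satisfying {\rm(A1)}, equal to $\psi$ near $0$, which has a globally stable equilibrium with $B=d$.
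\end{enumerate}
\end{theorem}

\subsection{The role of (A2)}

\begin{theorem}\label{th:sharp}\hfill
\begin{enumerate}
\item If {\rm(A1)} holds and $\psi$ is $C^3$ near $0$, there is a globally stable equilibrium with $B\neq0$.
\item There is $\psi\in C^\infty(\R)$ satisfying {\rm(A1)} for which $\inf\{E(\alpha):B[\alpha]=1\}$ is finite and not attained. For this $\psi$, no ground state with $B=1$ belongs to $\ell^p$ for any $p<\infty$.
\item The potential $\min\{13\dist(r,\Z),1\}$ satisfies {\rm(A1)} and is convex near $0$, but has no globally stable equilibrium with $B\ne0$.
\end{enumerate}
\end{theorem}

\section{Analysis of the energy}\label{sec:energy}

\subsection{A linear bound and a decomposition}
A ground state may be compared with the displacement that has been made constant on $\{|\xi|\le R\}$. Since $12R+6$ bonds leave this set, every ground state satisfies
\begin{equation}\label{eq:linear}
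\sum_{|b|\le R}\psi(\alpha_b)\le(12R+6)\max\psi .
\end{equation}

The next lemma is the usual concentration compactness decomposition; compare \cite[\S5.6]{HO14}.

\begin{lemma}\label{lem:profiles}
Let $\alpha^n$ be strains with $B[\alpha^n]=d$, or torus strains on $\L/n\L$, in which case put $d=1$. Suppose that $\#\{b:|\alpha_b^n|\ge s\}$ is bounded in $n$ for each $s>0$. Then, along a subsequence, there are sites $h_1^n=0,h_2^n,\dots,h_m^n$ with diverging mutual distances such that $\alpha^n(\cdot+h_i^n)$ converges pointwise to a localised strain $\alpha^{(i)}$ on $\L$. Moreover,
\[
\sum_iB[\alpha^{(i)}]=d,\qquad \sum_iE(\alpha^{(i)})\le\liminf_nE(\alpha^n).
\]
\end{lemma}
\begin{proof}
Each core has a bond with $|\alpha^n_b|\ge\frac14$, so the number of cores is bounded. Pass to a subsequence on which their number and charges are fixed, and each distance between two cores, or between a core and $0$, is bounded or diverges. This divides the cores and the origin into clusters. Choose one site in each cluster, starting with $0$, and extract pointwise limits. The limits are localised by hypothesis, and the cores of each are those of its cluster. The energy bound follows from Fatou's lemma.
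\end{proof}

\subsection{A convex minorant}\label{sec:phi}
Assume (A2), with $\psi$ convex on $[-\delta,\delta]$ and $\delta<\frac14$. Choose $\eta\in(0,\delta)$ so small that the left derivative of $\psi$ at $\eta$ is at most $\min_{[\delta,1/2]}\psi$. Let $\phi$ be the even function equal to $\psi$ on $[0,\eta]$ and continued affinely with that slope. Then $\phi$ is convex, Lipschitz and positive off $0$, and
\[
\phi=\psi\ \text{ on }[-\eta,\eta],\qquad \phi\le\psi\ \text{ on }[-\tfrac12,\tfrac12].
\]
If $\sigma\in\partial\phi(r)$, then
\begin{equation}\label{eq:sub}
\sigma r\ge\phi(r),\qquad \sgn\sigma=\sgn r,\qquad \sigma\to0\text{ as }r\to0 .
\end{equation}
The subgradient inequality and the first of these facts give
\begin{equation}\label{eq:breg}
\psi(a)-\phi(r)-\sigma(a'-r)\ \ge\ \big(\psi(a)-|\sigma|\big)_+
\qquad\text{for }|a'|\le|a|\le\tfrac12,\ \sigma\in\partial\phi(r).
\end{equation}

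The function $g(r)=\phi(r)/r$ is positive and non-decreasing on $(0,\infty)$. For any $\lambda>0$, the series $\sum_{R\ge1}g(\lambda/R)$ converges if and only if $I(\psi)<\infty$. Thus, if $I(\psi)<\infty$,
\begin{equation}\label{eq:finite}
\sum_b\phi\Big(\frac{\lambda}{1+|b|}\Big)<\infty\quad\text{and}\quad \lim_{R\to\infty}R\,g(\lambda/R)=0\qquad\text{for all }\lambda>0,
\end{equation}
and in particular $E(\alh)<\infty$. Conversely, if $B[\alpha]\ne0$, then $\sum_{\partial X_R}|\alpha_b|\ge1$ for large $R$, and Jensen's inequality gives $\sum_{\partial X_R}\psi(\alpha_b)\ge g(1/(6R))$. Hence
\begin{equation}\label{eq:infinite}
I(\psi)=\infty\ \text{ and }\ B[\alpha]\neq0\quad\Longrightarrow\quad E(\alpha)=\infty .
\end{equation}

Finally, for a function $w$ on $\L$ tending to $0$ at infinity and $s>0$, put $w_s=\sgn(w)(|w|-s)_+$. This function has finite support, $(Dw_s)_b$ lies between $0$ and $Dw_b$, and $Dw_s\to Dw$ pointwise as $s\to0$.

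\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $\alpha^n$ minimise $E$ over the compact set of torus strains on $\L/n\L$. Any $\zeta$ as in \eqref{eq:gs} fits into a large torus. Consequently, every pointwise limit of translates of $\alpha^n$ is a ground state.

\subsection{Removing dipoles}
The following is a periodic version of the dipole removal theorem of \cite{GPS24}. We give a short proof by an uncrossing argument familiar from source location problems \cite{AIMF02}.

\begin{lemma}\label{lem:dipoles}
For every torus strain $\alpha$ there are a cell $C$ and a 1-form $\beta$ with $|\beta_b|\le|\alpha_b|$ for all $b$ and $\curl\beta=1_C-1/N$.
\end{lemma}
\begin{proof}
For a set $S$ of cells let $\kappa(S)=\sum_{\partial S}|\alpha_b|+\#S/N$, and call $S$ \emph{light} if $\kappa(S)<1$. The total charge in $S$ is an integer of modulus at most $\kappa(S)$, so light sets are neutral. Checking bond by bond and cell by cell,
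\[
\kappa(S\setminus S')+\kappa(S'\setminus S)\le\kappa(S)+\kappa(S').
\]
Suppose that light sets cover the torus, and take such a cover with $\sum\#S$ minimal. If two members $S,S'$ met, then $S\setminus S'$ or $S'\setminus S$ would be light and would give a smaller cover. So the cover is a partition into neutral sets, although the total charge is $1$.

Hence some cell $C$ lies in no light set. This means that $\sum_S(1_C-1/N)\le\sum_{\partial S}|\alpha_b|$ for all $S$, and Gale's theorem provides $\beta$.
\end{proof}

\subsection{Counting large bonds}
Let $\beta^n$ be obtained from $\alpha^n$ by Lemma~\ref{lem:dipoles}. By symmetry we may assume that its core is $C_0$.

\begin{proposition}\label{prop:count}
For each $s>0$, the number of bonds with $|\alpha^n_b|\ge s$ is bounded in $n$.
\end{proposition}
\begin{proof}
Let $\tau=\frac12\min_{[s,1/2]}\psi$, where we may take $s\le\frac12$. Put $H_k=\{ia_1+ja_2:0\le i,j<k\}$ and
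\[
\bar\beta_b=k^{-2}\sum_{h\in H_k}\beta^n_{b+h}.
\]
Jensen's inequality gives $\phi(\bar\beta_b)\le k^{-2}\sum_h\psi(\alpha^n_{b+h})$. Limits of translates of $\alpha^n$ obey \eqref{eq:linear}, so $\limsup_n\max_b\phi(\bar\beta_b)\lesssim1/k$. Choose $\sigma_b\in\partial\phi(\bar\beta_b)$. By \eqref{eq:sub}, we can fix $k$ such that $|\bar\beta_b|\le\eta$ and $|\sigma_b|\le\tau$ for all $b$ and all large $n$.

Join $C_0$ to each cell $C_0-h$, $h\in H_k$, by a dual path carrying flow $k^{-2}$. This defines a finitely supported 1-form $\zeta$, independent of $n$, with $\curl(\bar\beta+\zeta)=1_{C_0}-1/N$. Modulo $1$, the form $\bar\beta+\zeta$ is a torus strain. Therefore $E(\alpha^n)\le\sum_b\phi(\bar\beta_b)+c_k$, with $c_k$ independent of $n$. Using \eqref{eq:breg},
\[
c_k\ \ge\ k^{-2}\sum_{h\in H_k}\sum_b\Big[\psi(\alpha^n_{b+h})-\phi(\bar\beta_b)-\sigma_b(\beta^n_{b+h}-\bar\beta_b)\Big]
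\ \ge\ \sum_b\big(\psi(\alpha^n_b)-\tau\big)_+ .
\]
Each bond with $|\alpha_b^n|\ge s$ contributes at least $\tau$ to the last sum.
\end{proof}

If $\psi$ is non-decreasing on $[0,\frac12]$, then $\beta^n$ is itself a minimiser. By Proposition~\ref{prop:count}, any pointwise limit of $\beta^n$ is a localised ground state with curl $1_{C_0}$. This proves part (2) of Theorem~\ref{th:main}.

\subsection{Existence when $I(\psi)=\infty$}
The potential $\tilde\phi=\phi(\dist(\cdot,\Z))$ satisfies (A1) and (A2), and is non-decreasing on $[0,\frac12]$. It therefore has torus minimisers $\gamma^n$ with $\curl\gamma^n=1_{C_0}-1/N$, and Proposition~\ref{prop:count} applies to them. In particular $|\gamma^n_b|\le\eta$ except on boundedly many bonds, so
\[
E(\alpha^n)\le E(\gamma^n)\le\sum_b\phi(\gamma^n_b)+c .
\]
Since $\phi\ge\tilde\phi$ with equality on $[-\frac12,\frac12]$, the form $\gamma^n$ minimises $\sum_b\phi(\gamma_b)$ among all 1-forms with the same curl. This is a finite-dimensional convex problem. So there are $\sigma^n_b\in\partial\phi(\gamma^n_b)$ with $\sum_b\sigma_b^n\zeta_b=0$ whenever $\curl\zeta=0$. Taking $\zeta=\beta^n-\gamma^n$ and using \eqref{eq:breg}, we obtain
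\begin{equation}\label{eq:excess}
\sum_b\big(\psi(\alpha^n_b)-|\sigma^n_b|\big)_+\le c .
\end{equation}

Apply Lemma~\ref{lem:profiles} to $\alpha^n$. The profiles $\alpha^{(i)}$ are localised ground states. Fix $i\ge2$, and let $\gamma$ and $\sigma$ be subsequential limits of $\gamma^n(\cdot+h^n_i)$ and $\sigma^n(\cdot+h^n_i)$. The form $\gamma$ is localised and curl-free, so $\gamma=Dy$ for some $y$. Also $\sigma_b\in\partial\phi(\gamma_b)$, and $\sum_b\sigma_bDu_b=0$ for finitely supported $u$.

We claim that $\sigma=0$. For $h\in\L$, the function $w=y(\cdot+h)-y$ tends to $0$ at infinity, and
\[
\sum_b(\sigma_{b+h}-\sigma_b)(Dw_s)_b=0 .
\]
Every term is non-negative because $\partial\phi$ is monotone, so every term vanishes. Letting $s\to0$ gives $(\sigma_{b+h}-\sigma_b)(\gamma_{b+h}-\gamma_b)=0$. Letting $|h|\to\infty$ gives $\sigma_b\gamma_b=0$, and the claim follows from \eqref{eq:sub}.

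Now \eqref{eq:excess} and Fatou's lemma yield $E(\alpha^{(i)})\le c$ for $i\ge2$. If $I(\psi)=\infty$, then \eqref{eq:infinite} forces $B[\alpha^{(i)}]=0$ for these $i$, and so $B[\alpha^{(1)}]=1$. This proves Theorem~\ref{th:main} in that case.

\subsection{Optimal families}
When $I(\psi)<\infty$ we first allow the dislocation to split.

\begin{lemma}\label{lem:family}
Assume only {\rm(A1)}, and let $d\ne0$. If the infimum of $\sum_iE(\alpha^{(i)})$ over finite families of strains with $\sum_iB[\alpha^{(i)}]=d$ is finite, then it is attained. Each member of an optimal family minimises $E$ among strains with its net Burgers vector, and is a ground state.
\end{lemma}
\begin{proof}
Take a minimising sequence of families and discard the neutral members. Each remaining member has a core, and so has energy at least $\min_{[1/3,1/2]}\psi$. We may therefore assume that the number of members and their Burgers vectors are fixed. Replacing each member by its profiles from Lemma~\ref{lem:profiles} gives an optimal family. Its members are clearly minimisers. They are ground states because finitely supported perturbations preserve $B$.
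\end{proof}

\subsection{The stress function}
In this subsection and the next, $I(\psi)<\infty$, and $\alpha$ is a finite-energy minimiser of $E$ among strains with $B=d>0$. Fix $K=X_{R_0}$, $R_0\ge1$, such that $|\alpha_b|\le\eta/2$ on every bond of every cell outside $K$. We call those cells \emph{exterior}; none of them is a core. A bond is \emph{free} if both of its cells are exterior.

\begin{lemma}\label{lem:stress}
There is a function $v$ on the exterior cells which tends to $0$ at infinity and satisfies $D^*v_b\in\partial\phi(\alpha_b)$ on every free bond.
\end{lemma}
\begin{proof}
All sums in this proof are over free bonds. Write $\Phi(\zeta)=\sum\phi(\zeta_b)$. Let $\mathcal A$ be the set of 1-forms which equal $\alpha$ on the non-free bonds and are curl-free on the exterior cells. Then $\alpha$ minimises $\Phi$ on $\mathcal A$. Indeed, a better $\zeta$ would be bounded, and for small $\theta>0$ the strain $\alpha+\theta(\zeta-\alpha)$ would have the same cores as $\alpha$ and lower energy.

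The set $\mathcal A$ contains a form $\zeta^0$ equal to $d\alh$ outside a finite set. To see this, write $\alpha-d\alh=Du$ on the bonds of exterior cells, and replace $u$ by $0$ where $|\xi|>R_0$. By \eqref{eq:finite}, $\Phi(2\zeta^0)<\infty$.

Let $\alpha^R$ minimise $\Phi$ when the curl constraint is imposed only on $X_R\setminus K$. It vanishes on the bonds that belong to no cell of $X_R$, so the problem is finite-dimensional. Its Lagrange multiplier is a function $v^R$ supported in $X_R\setminus K$ such that $\sigma^R_b:=D^*v^R_b\in\partial\phi(\alpha^R_b)$ on free bonds. Summation by parts gives
\begin{equation}\label{eq:mult}
\sum\sigma_b^R\zeta_b=\sum\sigma_b^R\alpha_b^R\qquad\text{for }\zeta\in\mathcal A .
\end{equation}
We have $\Phi(\alpha^R)\le\Phi(\alpha)$, and pointwise limits of $\alpha^R$ lie in $\mathcal A$. Hence $\Phi(\alpha^R)\to\Phi(\alpha)$. Writing $\phi^*\ge0$ for the convex conjugate, we get from \eqref{eq:mult}
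\begin{equation}\label{eq:fenchel}
\sum\big[\phi(\alpha_b)+\phi^*(\sigma^R_b)-\sigma_b^R\alpha_b\big]=\Phi(\alpha)-\Phi(\alpha^R)\to0,
\end{equation}
where every term is non-negative. Likewise,
\[
\sum\phi^*(\sigma_b^R)\le\sum\sigma_b^R\alpha_b^R=\sum\sigma_b^R\zeta_b^0\le\tfrac12\sum\phi^*(\sigma_b^R)+\tfrac12\Phi(2\zeta^0),
\]
so $\sum\phi^*(\sigma_b^R)\le\Phi(2\zeta^0)$.

Given an exterior cell $C$, let $u$ be supported on the sites of $K$, with $u(0)=0$ and $Du=\alh^C$ on the bonds of $K$. Then $\zeta^C=\alh^C-Du$ vanishes on the non-free bonds and has curl $1_C$. It satisfies $|\zeta^C_b|\le c/(1+\dist(b,C))$, with $c$ independent of $C$. Since $v^R(C)=\sum\sigma^R_b\zeta^C_b$, Young's inequality gives, for all $L,\lambda>0$,
\[
|v^R(C)|\le c\sum_{\dist(b,C)\le L}|\sigma^R_b|
+\frac1\lambda\bigg(\Phi(2\zeta^0)+\sum_{\dist(b,C)>L}\phi\Big(\frac{\lambda c}{1+\dist(b,C)}\Big)\bigg).
\]
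As $\phi$ is Lipschitz, the $v^R$ are uniformly bounded. Let $v$ be a pointwise limit. By \eqref{eq:fenchel}, $D^*v_b\in\partial\phi(\alpha_b)$ on free bonds, and so $D^*v_b\to0$ at infinity. The last estimate passes to $v$. Letting $C\to\infty$, then $L\to\infty$, and then $\lambda\to\infty$, we conclude from \eqref{eq:finite} that $v\to0$.
\end{proof}

\subsection{The sign of the stress function}
By \eqref{eq:sub}, on free bonds $\alpha$ flows from higher to lower values of $v$, and vanishes exactly when the two values agree. The following lemma replaces knowledge of the far field. Its last step adapts De Giorgi's method of selecting a thin layer between level sets.

\begin{lemma}\label{lem:sign}
We have $v>0$ outside a finite set. Consequently there is a finite set of cells $K'\supset K$ with $\alpha_b>0$ for every $b\in\partial K'$.
\end{lemma}
\begin{proof}
Suppose that $v>0$ outside $X_{R-1}\supset K$. Then $K'=X_R\cup\{v>\tau\}$ has the stated property for $0<\tau<\min_{X_R\setminus X_{R-1}}v$. It remains to prove the first assertion. Let $U=\{v>0\}$, and let $\Gamma$ be the set of bonds of cells of $U$, with both orientations.

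\emph{Step 1: $\Gamma$ contains a loop on which $\alpha$ has non-zero circulation.}
In this case $\Gamma$ contains a simple loop enclosing $K$. If $v(C)<0$, the component of $C$ in $\{v\le v(C)\}$ is finite. It is adjacent to $K$, since otherwise the flow would point into it across its whole boundary. So $C$ is joined to $K$ by a dual path that crosses no bond of $\Gamma$. It follows that $v\ge0$ outside the loop.

Far from the loop, a cell with $v=0$ has no outflow. It then has no inflow either, so $v=0$ on its neighbours. Thus, outside a large hexagon, either $v>0$ everywhere or $v\equiv0$. The second alternative contradicts $d>0$.

If there is no such loop, then $\alpha=Dy$ on $\Gamma$ for a real function $y$ on the ends of the bonds of $\Gamma$. The remaining steps show that this is impossible.

\emph{Step 2: level lines.}
Call $t\in\R$ \emph{regular} if it is not a value of $y$. A bond of $\Gamma$ \emph{crosses} a regular $t$ if $t$ lies between the values of $y$ at its ends. Orient each such bond so that $\alpha_b>0$; then $b_\ell\in U$ or $b\in\partial K$. A cell of $U$ has either no bond crossing $t$, or one incoming and one outgoing such bond. The bonds crossing $t$ therefore form disjoint directed dual paths, which we call \emph{lines}.

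Followed backwards, a line stays in $U$ and $v$ increases strictly. Since $v\to0$, it reaches $\partial K$ after finitely many steps. So there are at most $\#\partial K$ lines at each level, and none for $t$ outside a bounded interval. Let $\mathcal T$ be the Borel set of regular levels crossed by infinitely many bonds. For $t\in\mathcal T$ there is an infinite line. It passes through each $\partial X_R$, $R>R_0$, at a bond whose two cells lie in $U$.

We claim that $|\mathcal T|>0$. Fix $R>R_0$ and let $S=X_R\cup\{v<-\tau\}$, with $\tau>0$ so small that $S$ contains every cell adjacent to $X_R$ on which $v<0$. The flow out of the finite set $S$ is $d$, and it is negative on $\partial S\setminus\partial X_R$. Hence
\[
d\le\sum_{b\in\partial X_R,\ v(b_r)\ge0}\alpha_b\le\sum_{b\in\partial X_R\cap\Gamma}\alpha_b=\int_\R n_R(t)\,dt .
\]
In the second inequality we dropped bonds with $v(b_\ell)\le0=v(b_r)$ and added bonds with $v(b_r)<0<v(b_\ell)$. Here $n_R(t)$ is the net number of outward passages through $\partial X_R$ by lines at level $t$. Each line contributes $0$ or $1$, and $n_R(t)\to0$ for regular $t\notin\mathcal T$. The claim follows by dominated convergence.

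\emph{Step 3: removing a thin layer.}
Let $t_0$ be a density point of $\mathcal T$, and put $M=\inf\{t>t_0: t\text{ regular},\ t\notin\mathcal T\}$. Then $\mathcal T$ has left density $1$ at $M$. Choose $\eps_0>0$ such that the interval $J_\eps=(M-\eps,M-\eps/2)$ satisfies $|J_\eps\cap\mathcal T|\ge\eps/4$ for all $\eps\le\eps_0$.

Let $m\ge2$ be an integer and $k=96m$. Pick a regular $M'\in[M,M+2^{-k}\eps_0]\setminus\mathcal T$. Then pick $R>R_0$ such that no bond of $\Gamma$ with $|b|\ge R$ crosses $M'$, and put $\rho=mR$.

Let $P$ be the set of bonds in $\bigcup_{\rho\le r<2\rho}\partial X_r$ whose two cells lie in $U$; then $\#P\le12\rho^2$. For $b\in P$, let $p_b$ be the fraction of the interval between its end values that lies in $J_\eps$, with $p_b=0$ if $\alpha_b=0$. The intervals $J_\eps$ with $\eps=2^{-i}\eps_0$, $1\le i\le k$, are disjoint. So for one of these $\eps$ we have $\sum_Pp_b\le12\rho^2/k$. By Step 2, $\sum_Pp_b|\alpha_b|\ge\rho\eps/4$. Jensen's inequality now gives
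\begin{equation}\label{eq:gain}
\sum_{b\in P}p_b\,\phi(\alpha_b)\ \ge\ \frac{\rho\eps}4\,g\Big(\frac{k\eps}{48\rho}\Big)=\frac m4\,\eps R\,g(2\eps/R).
\end{equation}

For $R'\ge2\rho$, let $f(\xi)$ equal $M+\eps$ if $|\xi|\le R$ or $|\xi|\ge2R'$, equal $M-\eps$ if $2R\le|\xi|\le R'$, and be affine in $|\xi|$ on the two remaining annuli. With an absolute constant $c$,
\begin{equation}\label{eq:cost}
\sum_b\phi(Df_b)\le c\,\eps\big(R\,g(2\eps/R)+R'g(2\eps/R')\big).
\end{equation}
Set $u=-(y-f)_+$ at the sites where $y$ is defined and $y<M'$, and $u=0$ elsewhere. Since $M'\le M+\eps$, the support of $u$ lies in $\{R<|\xi|<2R'\}$. If $b\in\Gamma$ and $|b|\ge R$, both ends of $b$ lie on the same side of $M'$. Hence either $Du_b=0$ or $\alpha_b+Du_b=D\min(y,f)_b$. It follows that
\[
\phi(\alpha_b+Du_b)\le\phi(\alpha_b)+\phi(Df_b)\ \text{ on }\Gamma,\qquad
\phi(\alpha_b+Du_b)\le(1-p_b)\phi(\alpha_b)\ \text{ on }P .
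\]

On free bonds we can write $D^*(v_+)_b=\theta_bD^*v_b$, where $\theta_b\in[0,1]$, $\theta=0$ off $\Gamma$, and $\theta=1$ on $P$. Since $\curl Du=0$,
\[
0=\sum_b\theta_b\,D^*v_b\,Du_b\le\sum_b\theta_b\big[\phi(\alpha_b+Du_b)-\phi(\alpha_b)\big]
\le\sum_b\phi(Df_b)-\sum_{b\in P}p_b\,\phi(\alpha_b).
\]
Insert \eqref{eq:gain} and \eqref{eq:cost}, and let $R'\to\infty$ using \eqref{eq:finite}. We obtain $m\le4c$. This is a contradiction, because $m$ was arbitrary.
\end{proof}

\subsection{Existence when $I(\psi)<\infty$}

\begin{lemma}\label{lem:glue}
Let $I(\psi)<\infty$, and let $\alpha^+$ and $\alpha^-$ be finite-energy minimisers for their net Burgers vectors $d^+>0>d^-$. Then there is a strain $\alpha$ with $B[\alpha]=d^++d^-$ and $E(\alpha)\le E(\alpha^+)+E(\alpha^-)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sign} to $\alpha^+$ and $-\alpha^-$. It gives finite sets $K^\pm$ such that $\pm\alpha^\pm>0$ on $\partial K^\pm$, while on the cells outside $K^\pm$ the form $\alpha^\pm$ is curl-free and bounded by $\eta$. Translate $\alpha^-$ so far that $K^+$ and $K^-$ share no bond and
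\begin{equation}\label{eq:dominate}
|\alpha^-_b|\le\alpha^+_b\ \text{ on }\partial K^+,\qquad |\alpha^+_b|\le-\alpha^-_b\ \text{ on }\partial K^- .
\end{equation}
Put $\alpha=\alpha^\pm$ on the bonds of the cells of $K^\pm$. Give each remaining bond the capacity $c_b=\max(|\alpha^+_b|,|\alpha_b^-|)\le\eta$.

Let $S$ be a finite set of cells outside $K^+\cup K^-$, and let $\partial'S$ consist of the remaining bonds in $\partial S$. Let $F^+(S)$ be the flow of $\alpha^+$ from $K^+$ into $S$, and $F^-(S)$ the flow of $\alpha^-$ from $S$ into $K^-$. Both forms are curl-free on $S$, so \eqref{eq:dominate} gives
\[
\sum_{b\in\partial'S}\alpha^-_b\ \le\ F^+(S)-F^-(S)\ \le\ \sum_{b\in\partial'S}\alpha^+_b .
\]
Thus $|F^+(S)-F^-(S)|\le\sum_{\partial'S}c_b$. This is Gale's condition for the supplies $F^+-F^-$, once all cells outside a large $X_R$ are merged into one vertex that absorbs the total supply.

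Letting $R\to\infty$, we extend $\alpha$ to the remaining bonds with $|\alpha_b|\le c_b$ and $\curl\alpha=0$ outside $K^+\cup K^-$. Its net Burgers vector is $d^++d^-$. As $\psi$ is increasing on $[0,\eta]$, we have $\psi(\alpha_b)\le\psi(\alpha_b^+)+\psi(\alpha_b^-)$ on every bond.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:main}]
Let $I(\psi)<\infty$, so that $E(\alh)<\infty$. Among the optimal families of Lemma~\ref{lem:family} with $d=1$, take one with the fewest members. None of them is neutral. If there were more than one, two would have opposite signs, and Lemma~\ref{lem:glue} would give an optimal family with fewer members. So the family consists of a single strain. It minimises $E$ subject to $B=1$, and it is a ground state.
\end{proof}

\section{Conclusion}

In the anti-plane model, local convexity of the wells and the absence of a cusp are enough for a globally stable unit dislocation to exist. Neither a quadratic lower bound nor a linearly elastic far field is required.

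Two questions are left open. For smooth non-convex wells, Theorem~\ref{th:sharp}(2) rules out energy minimisers and algebraically decaying ground states with $B=1$, but not ground states whose strain decays more slowly. We also do not know whether the superlinearity condition in Theorem~\ref{th:frank}(1) can be omitted.

\appendix
\section{Complementary Results: Proofs}\label{app}

\subsection{Proof of Corollary \ref{cor:nondeg}}
Let $\alpha$ be any ground state with $B=1$; one exists by Theorem~\ref{th:main}. Put $\mu=\psi''(0)$. For large $|\xi|$, the sum of $\psi'(\alpha_b)$ over the six bonds leaving $\xi$ vanishes. Fix a nearest-neighbour vector $a$ and set $w(\xi)=\alpha_{(\xi,\xi+a)}$. Far from the origin, $Dw_b=\alpha_{b+a}-\alpha_b$. Subtracting the equations at $\xi+a$ and $\xi$ shows that $\sum c_bDw_b=0$ over the bonds leaving $\xi$, with $c_b=c_{-b}\in[\mu/2,2\mu]$.

Let $\chi$ be a cut-off equal to $1$ on $\{2R\le|\xi|\le4R\}$, supported in $\{R\le|\xi|\le5R\}$, with $|D\chi|\le1/R$. Since $\psi(r)\gtrsim r^2$ on $[-\frac12,\frac12]$, \eqref{eq:linear} gives $\sum_{|\xi|\le6R}w^2\lesssim R$. Testing the equation with $\chi^2w$ then gives $\|D(\chi w)\|_2^2\lesssim R^{-1}$. By the Gagliardo--Nirenberg inequality,
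\[
\|\chi w\|_6^6\lesssim\|\chi w\|_2^2\,\|D(\chi w)\|_2^4\lesssim R^{-1}.
\]
Summing over dyadic $R$, we find that $\alpha\in\ell^6$.

Near $0$ we have $\psi'(r)=\mu r+O(|r|^3)$. The first variation therefore yields $|\sum_b\alpha_bDv_b|\lesssim\|Dv\|_2$ for finitely supported $v$ that are constant on a fixed large ball $Q$. Subtracting $(v-v(0))1_Q$ extends this to all finitely supported $v$. The same bound holds for $\alh$, by \cite[Lemmas 4.2 and 4.4]{HO14} applied to $\frac12\dist(r,\Z)^2$.

Since $B[\alpha]=B[\alh]$, we can write $\alpha-\alh=Du+z$ with $z$ integer-valued and finitely supported. By the Riesz theorem there is $u'\in\dot W^{1,2}$ such that $u-u'$ is discrete harmonic. The differences of $u-u'$ are harmonic and tend to $0$, so they vanish. Hence $u\in\dot W^{1,2}$. Finally, $\mathcal E(u+v)\ge\mathcal E(u)$ for finitely supported $v$, and by density for all $v\in\dot W^{1,2}$.\qed

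\subsection{Proof of Theorem \ref{th:frank}(1)}
The values $0$ and $\pm1$ occur, by Theorem~\ref{th:main} and evenness. Suppose that $\alpha$ is a ground state with $B=d\ge2$, and put $t=1/d$. Adding a finitely supported integer form, which does not affect \eqref{eq:gs}, we may assume that $\curl\alpha=d\,1_{C_0}$. Let $Q$ be the finite set of bonds with $|\alpha_b|>\eta$.

For $h\in\L$ put $\alpha^h=\alpha(\cdot+h)$. Then $\alpha^h-\alpha=z+Dw$, where $z$ is finitely supported with values in $d\Z$. Far away, $w(\xi)$ can be taken to be the sum of $\alpha$ along a shortest path from $\xi$ to $\xi+h$, so $w\to0$. The form $\zeta=t(z+Dw_s)$ has finite support and integer curl. Applying \eqref{eq:gs} to $\alpha$ and to $\alpha^h$,
\[
\sum_b\big[\psi(\alpha_b)+\psi(\alpha^h_b)-\psi(\alpha_b+\zeta_b)-\psi(\alpha_b^h-\zeta_b)\big]\le0 .
\]
Outside $Q\cup(Q-h)\cup\operatorname{supp}z$ the terms are non-negative, by convexity. As $s\to0$ we have $\zeta\to t(\alpha^h-\alpha)$ pointwise, and Fatou's lemma gives
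\[
\sum_{b\notin Q\cup(Q-h)}G(\alpha_b,\alpha^h_b)\le4\,\#Q\max\psi,
\]
where $G(a,a')=\phi(a)+\phi(a')-\phi((1-t)a+ta')-\phi(ta+(1-t)a')\ge0$. Letting $|h|\to\infty$ gives $\sum_{b\notin Q}G(\alpha_b,0)<\infty$.

By convexity, $G(a,0)\ge t(\phi(a)-2\phi(a/2))$, and by hypothesis this is $\gtrsim\psi(a)$ for small $a$. So $E(\alpha)<\infty$, contradicting \eqref{eq:infinite}.\qed

\subsection{Potentials with prescribed cores}
Let $\mathcal D$ be a finite set of positive integers, and take a copy $\L^d$ of the lattice for each $d\in\mathcal D$. On $\L^d$, perturb $d\yh(\xi)$ by at most $e^{-|\xi|}$ at each site. Do this so that the resulting values on all the copies, together with $1$, are linearly independent over $\mathbb Q$. Let $\alpha^d$ be the resulting strain, so that $B[\alpha^d]=d$ and $|\alpha^d_b|\lesssim(1+|b|)^{-1}$. We write $\alpha^*$ for these strains on the disjoint union of the copies.

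The values $\alpha^*_e$ on oriented bonds $e$ are distinct and non-zero. With $0$, they form a compact set
\[
A=\{0,\pm r_1,\pm r_2,\dots\}\subset(-\tfrac12,\tfrac12),\qquad r_j\downarrow0 .
\]
Fix a smooth, even, periodic $\psi_0\ge0$ with zero set $A+\Z$. Fix also smooth, even, periodic functions $0\le\chi_j\le1$, with $\chi_j=1$ near $r_j$ and $\chi_j=0$ near $A\setminus\{\pm r_j\}$.

\begin{lemma}\label{lem:rigid}
Let $T$ be a cell of $\L^{d_0}$ and let $\delta>0$. There is $\eps>0$ with the following property. If $\alpha$ is a localised strain with $\psi_0(\alpha_b)\le\eps$ for all $b$, then $B[\alpha]=\sum_{d\in\mathcal D}d\,k_d$ for integers $k_d$ such that, on at least $|k_{d_0}|$ cells, the three boundary values of $\alpha$ agree up to order and error $\delta$ with those of $\sgn(k_{d_0})\alpha^*$ on $\partial T$.
\end{lemma}
\begin{proof}
Call a triple in $A^3$ with integer sum \emph{exact}. By linear independence, the bonds $e$ corresponding to its non-zero entries form a cycle. This cycle is the boundary of a 2-chain that is either $0$ or plus or minus a single cell.

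Choose $R$ such that, in each copy, $X_R$ contains all cores of $\alpha^*$, and such that $T\in X_R$. Choose $s\in(0,\frac13)\setminus A$ smaller than $|\alpha_e^*|$ for all bonds $e$ of these hexagons. Decrease $\delta$ so that $\delta<\dist(s,A)$, and so that each $r\in A$ with $|r|>s$ is more than $2\delta$ from the rest of $A$.

For small $\eps$, compactness shows that the boundary values of $\alpha$ on each cell $C$ differ by less than $\delta$ from an exact triple. Let $F(C)$ be the 2-chain of that triple if $|\alpha_b|>s$ for some $b\in\partial C$, and let $F(C)=0$ otherwise. In both cases $\curl\alpha(C)$ equals the integral of $\curl\alpha^*$ over $F(C)$, since the two are integers differing by less than $1$.

The chain $F=\sum_CF(C)$ is finite. If $|\alpha^*_e|>s$, the coefficient of $e$ in $\partial F$ is
\[
\#\{b:|\alpha_b-\alpha_e^*|<\delta\}-\#\{b:|\alpha_b+\alpha_e^*|<\delta\},
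\]
where oriented bonds are counted. This vanishes because $\alpha_{-b}=-\alpha_b$. So $F$ has a constant coefficient $k_d$ on the hexagon $X_R$ of $\L^d$, and both assertions follow.
\end{proof}

Apply the lemma to a cell $T$ of $\L^{d_0}$ that has a bond with value $\pm r_j$, taking $\delta$ small. We obtain $\eps_j>0$ such that
\begin{equation}\label{eq:rigid}
\sup_b\psi_0(\alpha_b)\le\eps_j\quad\Longrightarrow\quad
B[\alpha]=\sum_{d\in\mathcal D}d\,k_d\ \text{ with }\ N_j(\alpha):=\sum_b\chi_j(\alpha_b)\ge|k_{d_0}| .
\end{equation}

\subsection{Proof of Theorem \ref{th:frank}(2)}
Take $\mathcal D=\{d\}$. Put $w_1=\eps_1/2$, and choose $w_j>0$ with $\sum_{j\ge2}w_j<w_1/2$. By \eqref{eq:finite}, $\sum_j\psi(r_j)<\infty$. Choose an even periodic cut-off $\chi$, equal to $1$ near $\Z$, with support so small that $\psi_0\le\eps_1$ and $\chi_1=0$ on it, and $\sum_j\chi(r_j)\psi(r_j)<w_1/2$. The potential
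\[
\tilde\psi=\chi\psi+(1-\chi)\Big(\psi_0+\sum_jw_j\chi_j\Big)
\]
satisfies (A1) and equals $\psi$ near $0$. For this potential, $\alpha^d$ has energy less than $2w_1$.

Any strain with energy less than $2w_1$ satisfies the hypothesis of \eqref{eq:rigid} for $j=1$, and has $N_1<2$. Its net Burgers vector is therefore $0$ or $\pm d$. So an optimal family with total Burgers vector $d$, given by Lemma~\ref{lem:family}, contains a ground state with $B=d$.\qed

\subsection{Proof of Theorem \ref{th:sharp}}
(1) If $\psi''(0)>0$, Theorem~\ref{th:main} applies. Otherwise $\psi(r)=O(|r|^3)$, so $E(\alh)<\infty$. An optimal family with total Burgers vector $1$ then contains a ground state with $B\ne0$.

\smallskip
(2) Take $\mathcal D=\{2,3\}$. Choose $w_j>0$ so small that $\sum_{i\ge j}w_i\le\eps_j$ for all $j$, and that
\[
\psi=\psi_0+\sum_jw_j\chi_j
\]
converges in $C^\infty$. Then $\psi$ satisfies (A1). It vanishes to infinite order at $0$, since the zeros of $\psi_0$ accumulate there. Put $W=\sum_jw_j=E(\alpha^2)+E(\alpha^3)$. Modulo $1$, the forms $\alpha^3(\cdot+h)-\alpha^2$ are strains with $B=1$. Their energies tend to $W$ as $|h|\to\infty$, because $\psi(r)\lesssim r^4$ and $\alpha^2,\alpha^3\in\ell^4$.

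Suppose that $B[\alpha]=1$ and
\[
E(\alpha)=\sum_b\psi_0(\alpha_b)+\sum_jw_jN_j(\alpha)\le W .
\]
If $N_i\ge1$ for all $i<j$, then $\sum_b\psi_0(\alpha_b)\le\eps_j$. Since $2k_2+3k_3=1$ forces $k_2\ne0$ and $k_3\ne0$, \eqref{eq:rigid} gives $N_j\ge1$. By induction $N_j\ge1$ for all $j$. Hence $\psi_0(\alpha_b)=0$ for all $b$ and $N_j=1$ for all $j$. Thus $\alpha$ takes values in $A$, and each $r_j$ occurs on exactly one bond.

By Lemma~\ref{lem:rigid} with small $\delta$, for each cell $T$ of $\L^2$ there is a cell $C_T$ on which $|\alpha|$ takes the same three values as $|\alpha^2|$ takes on $T$. Each value occurs only once, so the three neighbours of $C_T$ are the cells $C_{T'}$ with $T'$ adjacent to $T$. The cells $C_T$ therefore exhaust the lattice, and no bond is left for the values of $\alpha^3$. This contradiction shows that $E>W$ whenever $B=1$. So the infimum is $W$, and it is not attained.

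Finally, let $\alpha\in\ell^p$ be a ground state with $B=1$, where we may assume $4\le p<\infty$. Since $\psi(r)\lesssim|r|^p$, the energy is continuous on $\ell^p$. Any other $\alpha'\in\ell^p$ with $B=1$ equals $\alpha+Du$ modulo $1$, with $Du\in\ell^p$. Subtract from $u$ its mean on $\{R\le|\xi|\le2R\}$ and cut off across this annulus. By Poincar\'e's inequality, the gradients of the resulting finitely supported functions converge to $Du$ in $\ell^p$. Hence $E(\alpha)\le E(\alpha')$. This gives $E(\alpha)\le W$, which is impossible.

\smallskip
(3) If $B[\alpha]\ne0$, then $\sum_{\partial X_R}\psi(\alpha_b)=13\sum_{\partial X_R}|\alpha_b|\ge13$ for all large $R$. This is incompatible with \eqref{eq:linear}.\qed

\end{document}
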